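\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
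\newcommand{\GLt}{\widetilde{\mathrm{GL}}{}^+_2(\bR)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title[Stability manifolds of log terminal surfaces]{Disconnected and non-contractible stability manifolds of log terminal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of Bridgeland stability conditions on a normal projective surface can be disconnected, and that it can have a non-contractible component. The first phenomenon occurs on the toric log del Pezzo surfaces $(\bP^1\times\bP^1)/\mu_n$ with $n\geq 3$. The second occurs on a rational surface whose singular locus consists of two points of type $\frac13(1,1)$. All stability conditions have the support property on the full numerical Grothendieck group.
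\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $Y$ be a complex projective variety. The numerical stability conditions on $\cD^b(Y)$ with the full support property form a complex manifold $\Stab(Y)$ \cite{Bri07}. For a long time this manifold was expected to be contractible. This is true for smooth curves \cite{Bri07,Mac07,Oka06}, for smooth surfaces with finite Albanese morphism \cite{FLZ22}, and for $\bP^1$-bundles over curves of positive genus \cite{DV26}. The distinguished component is contractible for $\bP^2$ \cite{Li17} and for K3 surfaces of Picard rank one \cite{BB17}.

Nordskova \cite{Nor26} recently found threefolds with disconnected stability manifold, and Ouchi and Yoshida \cite{OY26} gave examples in every dimension at least three. These constructions start from two orthogonal spherical objects with the same numerical class. As both papers point out, the Euler form excludes such a pair in even dimension. The case of surfaces is therefore left open. We consider it for normal surfaces, on which stability conditions were constructed by Langer \cite{Lan24}.

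\begin{question}\label{question}
Let $Y$ be a normal projective surface.
\begin{enumerate}
\item Is $\Stab(Y)$ connected?
\item Is each connected component of $\Stab(Y)$ contractible?
\end{enumerate}
\end{question}

\subsection{Main results}
Both answers are negative, already for surfaces with cyclic quotient singularities of order three.

\begin{thm}[Theorem \ref{thm:disconnected}]\label{intro:A}
Let $n\geq3$, and let $\mu_n$ act on $\bP^1\times\bP^1$ by $(x,s)\mapsto(\zeta x,\zeta s)$. Then the stability manifold of $(\bP^1\times\bP^1)/\mu_n$ is disconnected. Moreover, there is no finite bound on the number of components of $\Stab(Y)$ for log terminal projective surfaces $Y$ of Picard rank two.
\end{thm}

For the second example, blow up $\bP^1\times\bP^1$ at the six points of $\mu_3\times\{0,\infty\}$. The strict transforms of $\bP^1\times\{0\}$ and $\bP^1\times\{\infty\}$ are $(-3)$-curves.

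\begin{thm}[Theorem \ref{thm:noncontractible}]\label{intro:B}
Let $Y$ be the surface obtained by contracting these two curves. Then $\Stab(Y)$ has a connected component with non-zero reduced $\bZ/3$-homology. In particular, this component is not contractible.
\end{thm}

Question \ref{question} for smooth surfaces is not settled here. Remark \ref{rmk:smooth} explains where the singularities are needed.

Each of our surfaces has a $\bP^1$-fibration $\pi\colon Y\to B$. We construct a relatively rigid vector bundle $\cK$ which generates the derived category of the generic fibre, but has a non-zero orthogonal on certain singular fibres. This orthogonal can be shifted by a different amount on each fibre. In this way we get many hearts which agree over a dense open subset of $B$, and we call them \emph{glued hearts}. The technical core of the paper is the following result.

\begin{thm}[Theorems \ref{thm:stab} and \ref{thm:wall}]
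A glued heart with an admissible functional (Definition \ref{def:admissible}) carries stability conditions with the full support property. If two such hearts differ by one mutation over one point of $B$, then they carry stability conditions in the same component of $\Stab(Y)$.
\end{thm}

Shifting by two on a single fibre destroys the symmetry which exchanges two singular fibres. If this symmetry is numerically trivial, we have moved to another component, and Theorem \ref{intro:A} follows. In Theorem \ref{intro:B} the singular fibres have three components, permuted by $\mu_3$. Here the shift by two is achieved by crossing six walls, but by no path of $\mu_3$-invariant stability conditions. Smith theory shows that this cannot happen in a contractible component.

\subsection{Relation to existing work}
Chang, Haiden and Schroll \cite{CHS25} used a symmetry to separate braid orbits of exceptional collections. Nordskova \cite{Nor26} applied this idea to components of $\Stab$, and Lemma \ref{lem:clopen} is her observation in equivariant form. Our construction uses no spherical objects. If the full support property is dropped, the space of numerical stability conditions is already disconnected for some ruled surfaces; see \cite{ZLi26} and the discussion in \cite{DV26}. For non-contractible components arising from strata of differentials, see the references in \cite{OY26}. Stability manifolds of singular varieties are compared with those of their resolutions in \cite{Cho26}.

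Our initial bundle is a variant of the relative tilting bundle of Van den Bergh \cite{VdB04}. Its mutations are a relative form of those of \cite{AI12,IY18}. Hearts that are local over a base go back to \cite{AP06}, and they were used to construct stability conditions in \cite{Liu21}. Shifting a subcategory supported on a curve, and joining the resulting hearts across walls, is a technique used for a $(-1)$-curve by Karube \cite{Kar24}, building on the gluing of \cite{CP10}.

\subsection{Notation and Convention}
We work over $\bC$, and $\cD^b(Y)$ is the bounded derived category of coherent sheaves. Tensor products and pullbacks of complexes are derived. For an object $T$, we write $\add T$ for the direct summands of finite sums of copies of $T$. Given a morphism $\pi\colon Y\to B$ and a perfect complex $P$ on $Y$, we put
\[
\Phi_P(E)=R\pi_*R\mathcal{H}om(P,E),\qquad R^m(P,E)=H^m(\Phi_P(E)).
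\]
The generic point of $B$ is $\eta$, and $Y_U=\pi^{-1}(U)$. The slope of a sheaf on a curve is $\chi/\rk$.

\section{Preliminaries}

\subsection{Numerical classes}
Let $Y$ be a normal projective surface. Let $\Lambda$ be the quotient of $K_0(\cD^b(Y))$ by the classes $v$ with $\chi(P,v)=0$ for all perfect $P$. A \emph{functional} is an element of $\Lambda^*=\Hom(\Lambda,\bQ)$. Examples are $\chi=\chi(\cO_Y,-)$, the rank $\rk=\chi(\cO_y,-)$ for a smooth point $y$, and
\[
\deg_L(E)=\chi(E\otimes L)-\chi(E)
\]
for a line bundle $L$.

The group $K_0(\cD^b(Y))$ is generated by $\cO_Y$ and by pushforwards of sheaves on smooth curves. By Riemann--Roch on curves, if a perfect class $u$ has rank zero and numerically trivial determinant, then $\chi(u,-)$ is a multiple of $\rk$. Hence
\begin{equation}\label{eq:RR}
\chi(P,-)\equiv(\rk P)\,\chi-\deg_{\det P}\pmod{\bQ\cdot\rk},
\end{equation}
and $L\mapsto\deg_L$ identifies $N^1(Y)_\bQ$ with $\Lambda^*/\langle\rk,\chi\rangle$. For any finite group of automorphisms of $Y$ we get an isomorphism of representations
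\begin{equation}\label{eq:rep}
\Lambda^*\cong\bQ^2\oplus N^1(Y)_\bQ,
\end{equation}
with trivial action on $\bQ^2$.

\subsection{Stability conditions}
We write a stability condition as $(Z,\cP)$ or as $(Z,\cH)$, where $Z\in\Hom(\Lambda,\bC)$, $\cP$ is the slicing, and $\cH=\cP(0,1]$. We always require the support property: for a fixed Euclidean norm on $\Lambda_\bR$, there is a constant $C$ with $\|E\|\leq C|Z(E)|$ for all semistable $E$. The map $\Stab(Y)\to\Hom(\Lambda,\bC)$ is a local homeomorphism, and the connected group $\GLt$ acts on $\Stab(Y)$ \cite{Bri07}. The distance between two slicings is the supremum over all $E\neq0$ of the differences of the extremal phases $\phi^\pm(E)$.

\begin{thm}[{\cite[Proposition A.5]{BMS16}}]\label{thm:deform}
Let $\sigma=(Z,\cP)\in\Stab(Y)$, and let $q$ be a quadratic form on $\Lambda_\bR$ which is non-negative on semistable objects. Let $Z_t$ be a path of central charges starting at $Z$ such that $q$ is negative definite on each $\Ker Z_t$. Then $Z_t$ lifts to a path in $\Stab(Y)$ starting at $\sigma$.
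\end{thm}

\begin{lem}\label{lem:monotone}
Let $\sigma=(Z,\cP)$ and $\tau=(W,\cQ)$ have slicings at distance less than $1/8$. Assume that $\Imm W(E)>0$ for every $\sigma$-semistable $E$ of phase in $(0,1/8)$. Then $\cQ(\leq0)\subset\cP(\leq0)$.
\end{lem}
\begin{proof}
Suppose that $A$ is $\tau$-semistable of phase $\psi\leq0$ and that $\phi^+_\sigma(A)>0$. Then $\psi>-1/8$ and $A\in\cP(-1/4,1/8)$. The first $\sigma$-HN factor $A_1$ of $A$ has phase in $(0,1/8)$. Both $A_1$ and the cone of $A_1\to A$ lie in the heart $\cQ(-1/2,1/2]$, so $A_1$ is a subobject of $A$ there. As $A$ is $\tau$-semistable, $A_1\in\cQ(-1/2,\psi]$. Thus $\Imm W(A_1)\leq0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:real}
Let $\sigma=(Z,\cH)\in\Stab(Y)$ and $W\in\Hom(\Lambda,\bC)$. Assume that $\Imm W=\Imm Z$, and that $|W(E)-Z(E)|\leq\frac12|Z(E)|$ for every $\sigma$-semistable $E$. Then $(W,\cH)$ is a stability condition in the component of $\sigma$.
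\end{lem}
\begin{proof}
For small $c>0$, the form
\[
q(v)=\tfrac12|Z(v)|^2-|W(v)-Z(v)|^2-c\|v\|^2
\]
is non-negative on semistable objects. It is negative definite on the kernel of $Z+t(W-Z)$ for $0\leq t\leq1$. So this segment lifts by Theorem \ref{thm:deform}. Lemma \ref{lem:monotone}, applied in both directions, shows that the heart is locally constant along the lift.
\end{proof}

\subsection{Finite group actions}
Automorphisms of $Y$ act holomorphically on $\Stab(Y)$. For trivial $G$, the next lemma is due to Nordskova \cite{Nor26}.

\begin{lem}\label{lem:clopen}
Let $G$ be a group of automorphisms of $Y$. Let $h$ be an automorphism of $Y$ which acts trivially on $\Hom(\Lambda,\bC)^G$. Then the points fixed by $h$ form an open and closed subset of $\Stab(Y)^G$.
\end{lem}
\begin{proof}
Closedness is clear. If $h\sigma=\sigma$ and $\tau\in\Stab(Y)^G$ is close to $\sigma$, then $h\tau$ is also close to $\sigma$. It has the same central charge as $\tau$, so $h\tau=\tau$.
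\end{proof}

The following is Smith's theorem \cite[Chapter III]{Bre72}. It applies to smooth actions because these admit equivariant triangulations \cite{Ill78}.

\begin{thm}\label{thm:smith}
Let $p$ be a prime, and let $\bZ/p$ act smoothly on a metrizable manifold whose reduced $\bZ/p$-homology vanishes. Then the reduced $\bZ/p$-homology of the fixed locus vanishes. In particular, the fixed locus is connected.
\end{thm}

\section{Relative silting objects}

From now on we make the following assumption.

\begin{assum}\label{assum}
The surface $Y$ is normal and projective, and $\pi\colon Y\to B$ is a morphism to a smooth projective curve with $R\pi_*\cO_Y=\cO_B$. We are given a smooth, possibly disconnected curve $S\subset Y$. It is a $\pi$-ample Cartier divisor, finite of degree $n\geq3$ over $B$.
\end{assum}

The morphism $\pi$ is flat, so $R\Gamma(F,\cO_F)=\bC$ for each closed scheme-theoretic fibre $F$. By Tsen's theorem, $Y_\eta$ is a projective line.

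\subsection{Silting objects and t-structures}

\begin{defi}
A perfect complex $T$ on $Y$ is \emph{silting over} an open set $U\subset B$ if $R^m(T,T)|_U=0$ for $m>0$, and $\Phi_T$ kills no non-zero object of $\cD_{\mathrm{qc}}(Y_U)$.
\end{defi}

This property passes to open subsets of $U$.

\begin{lem}\label{lem:tstructure}
Let $T$ be silting over an affine open set $U$.
\begin{enumerate}
\item Every perfect complex on $Y_U$ lies in the thick subcategory generated by $T$.
\item There is a bounded t-structure on $\cD^b(Y_U)$ for which $E$ lies in $\cD^{\leq0}$, respectively $\cD^{\geq0}$, if and only if $\Phi_T(E)$ does.
\item If $T\oplus T'$ is also silting over $U$, then it defines the same t-structure.
\end{enumerate}
\end{lem}
\begin{proof}
The object $T$ is a compact generator of $\cD_{\mathrm{qc}}(Y_U)$. By \cite{Kel94}, this gives (1), and it identifies $\cD_{\mathrm{qc}}(Y_U)$ with the derived category of the dg algebra $R\!\End(T)$. This algebra has no positive cohomology, so its derived category has the standard t-structure.

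For (2), it remains to see that $E\in\cD^b(Y_U)$ whenever $\Phi_T(E)\in\cD^b(U)$. In that case (1) gives $\Phi_P(E)\in\cD^b(U)$ for every perfect $P$. Choose a closed embedding $i\colon Y_U\to\bP^l_U$. Beilinson's resolution of the diagonal then shows that $i_*E$ is bounded and coherent.

In (3), each half of the t-structure of $T\oplus T'$ is contained in the corresponding half for $T$. Hence the two t-structures coincide.
\end{proof}

\subsection{The bundles attached to a multisection}
Put $\omega=\omega_{S/B}$, viewed as a sheaf on $Y$, and $V=\pi_*\omega=(\pi_*\cO_S)^\vee$. Let $V^0\subset V$ be the kernel of the surjection $V\to\cO_B$ given by evaluation at $1$.

For a closed point $b\in B$ with fibre $F$, let $R_b=H^0(\cO_{S\cap F})$. The vector space $V_b=V\otimes\bC(b)=R_b^*$ is a free $R_b$-module of rank one. A linear form all of whose multiples vanish at $1$ is zero. Thus
\begin{equation}\label{eq:nosub}
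\text{the hyperplane $V^0_b$ contains no non-zero $R_b$-submodule of $V_b$.}
\end{equation}
In particular $V^0_b$ is not a submodule, so it generates $V_b$. Therefore $\pi^*V^0\to\omega$ is surjective. Define
\[
\cN=\Ker(\pi^*V\to\omega),\qquad \cK=\Ker(\pi^*V^0\to\omega).
\]
Since $S$ is Cartier, these are vector bundles, of ranks $n$ and $n-1$. They fit into an exact sequence
\begin{equation}\label{eq:KN}
0\to\cK\to\cN\to\cO_Y\to0.
\end{equation}

\begin{prop}\label{prop:silting}
The bundle $\cK\oplus\cN$ is silting over $B$.
\end{prop}
\begin{proof}
For the vanishing, it is enough to show that $\cK\oplus\cN$ has no $\Ext^1$ with itself on any closed fibre $F=\pi^{-1}(b)$. The defining sequences stay exact on $F$, because $\omega$ is flat over $B$. We identify the finite length sheaf $\omega|_F$ with $V_b$, and put $J=\Ext^1_F(V_b,\cO_F)$, an invertible $R_b$-module.

Apply $\Hom_F(-,V^0_b\otimes\cO_F)$ and $\Hom_F(-,V_b)$ to the sequence $0\to\cN|_F\to V_b\otimes\cO_F\to V_b\to0$. As $R\Gamma(\cO_F)=\bC$, we get a commutative diagram with exact rows
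\[
\begin{array}{ccccccccc}
0&\to&\Hom_\bC(V_b,V^0_b)&\to&\Hom_F(\cN|_F,V^0_b\otimes\cO_F)&\to&J\otimes_\bC V^0_b&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\End_\bC(V_b)/R_b&\to&\Hom_F(\cN|_F,V_b)&\to&J\otimes_{R_b}V_b&\to&0,
\end{array}
\]
and also $\Ext^1_F(\cN|_F,\cO_F)=0$. The left arrow is injective by \eqref{eq:nosub}. Both of its terms have dimension $n(n-1)$, so it is bijective. The right arrow is surjective because $V^0_b$ generates $V_b$. Hence the middle arrow is surjective, and its cokernel is $\Ext^1_F(\cN|_F,\cK|_F)$.

Now \eqref{eq:KN} gives $\Ext^1_F(\cN|_F,\cN|_F)=0$. As $F$ is a curve, $\Ext^1_F(\cK|_F,-)$ is a quotient of $\Ext^1_F(\cN|_F,-)$ on sheaves. This proves the vanishing.

Finally, let $E\in\cD_{\mathrm{qc}}(Y)$ satisfy $\Phi_\cK(E)=\Phi_\cN(E)=0$. Then $R\pi_*E=0$ by \eqref{eq:KN}, and so $\Phi_\omega(E)=0$. Since $S$ is finite over $B$, the derived restriction of $E$ to $S$ is zero. Thus $E\cong E(mS)$ and $R\pi_*E(mS)=0$ for every $m\in\bZ$. As $S$ is $\pi$-ample, $E=0$.
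\end{proof}

The bundles $\cK_\eta$ and $\cN_\eta$ on the projective line $Y_\eta$ are rigid of degree $-n$. Therefore
\begin{equation}\label{eq:generic}
\cK_\eta\cong\cO(-1)^{\oplus(n-2)}\oplus\cO(-2),\qquad\cN_\eta\cong\cO(-1)^{\oplus n}.
\end{equation}
Because $n\geq3$, we have $\cN_\eta\in\add\cK_\eta$, and this spreads out over a dense open subset of $B$. We fix a non-empty finite set $\Sigma\subset B$ such that \emph{$\cK$ alone is silting over $B\setminus\Sigma$}. We are free to enlarge $\Sigma$. The next lemma gives points which must belong to it.

\begin{lem}\label{lem:M}
Suppose that $\pi^{-1}(b)$ contains a Cohen--Macaulay curve $D$ such that $R\Gamma(\cO_D)=\bC$ and $S\cap D$ has length $n-1$. Then there is an object $M_b\in\cD^b(Y)$, supported over $b$, with $\Phi_\cK(M_b)=0$ and $\Phi_\cN(M_b)\cong\bC(b)$.
\end{lem}
\begin{proof}
Let $M_b$ be the pushforward of $\omega_D[1]$. By duality, $R\!\Hom(P,M_b)=R\Gamma(D,P|_D)^*$ for perfect $P$. There is an exact sequence
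\[
0\to\cK|_D\to V^0_b\otimes\cO_D\to\omega|_{S\cap D}\to0.
\]
The kernel of $V_b\to H^0(\omega|_{S\cap D})$ is a one-dimensional $R_b$-submodule. By \eqref{eq:nosub} it is complementary to $V^0_b$. Hence $R\Gamma(\cK|_D)=0$. By \eqref{eq:KN}, $R\Gamma(\cN|_D)=\bC$.
\end{proof}

\subsection{Mutations}
Let $\cZ$ be the class of perfect complexes $P$ with $R^m(\cK,P)=R^m(P,\cK)=0$ for all $m>0$. For $P\in\cZ$, we denote by $\Omega P$ any object in a triangle
\begin{equation}\label{eq:Omega}
\Omega P\to\cK\otimes\pi^*\cV\to P\overset{+}{\to}
\end{equation}
in which $\cV$ is a vector bundle on $B$ and $R^0(\cK,\cK\otimes\pi^*\cV)\to R^0(\cK,P)$ is surjective. Such a triangle exists. Indeed, $R^0(\cK,P)$ is a direct summand of $\Phi_\cK(P)$ because $B$ is a smooth curve. So any surjection $\cV\to R^0(\cK,P)$ gives one by adjunction.

\begin{lem}[{cf.\ \cite{AI12,IY18}}]\label{lem:Omega}
Let $P,P'\in\cZ$. For all choices of $\Omega$ the following hold.
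\begin{enumerate}
\item $\Omega P\in\cZ$, and $R^m(\Omega P,P')\cong R^{m+1}(P,P')$ for $m\geq1$.
\item The map $R^{m-1}(P,P')\to R^m(P,\Omega P')$ is surjective for $m=1$ and bijective for $m\geq2$.
\item $R^m(\Omega P,\Omega P')\cong R^m(P,P')$ for $m\geq1$.
\item If $\Phi_\cK(E)=0$, then $\Phi_{\Omega P}(E)\cong\Phi_P(E)[1]$.
\end{enumerate}
\end{lem}
\begin{proof}
Statements (1), (2) and (4) follow from the long exact sequences of \eqref{eq:Omega}. The surjectivity required there gives $R^1(\cK,\Omega P)=0$. Statement (3) is a combination of (1) and (2).
\end{proof}

By (1), (3) and (4), the object $\cK\oplus\Omega^a\cN$ is silting over $B$ for every $a\geq0$. By (3), so is the direct sum of two choices of this object. Thus its t-structure depends only on $a$, by Lemma \ref{lem:tstructure}(3).

\section{Gluing hearts and stability conditions over the base curve}

\subsection{Gluing hearts}
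For each $b\in\Sigma$, choose an object $T_b$ which is silting over $B$ and has $\cK$ as a direct summand. Choose also an affine open set $U_b$ with $U_b\cap\Sigma=\{b\}$. We call the pairs $(U_b,T_b)$ and $(B\setminus\Sigma,\cK)$ \emph{charts}.

The overlaps of distinct charts avoid $\Sigma$. By Lemma \ref{lem:tstructure}(3), all the t-structures agree there with the one defined by $\cK$. By Zariski descent, the stable $\infty$-category $\cD^b(Y)$ is the limit of the corresponding categories over the charts and their intersections. The restriction functors are t-exact, so the limit inherits a bounded t-structure. Its heart is
\[
\cH=\{E\in\cD^b(Y)\colon\Phi_T(E)|_U\text{ is a sheaf for each chart }(U,T)\}.
\]
We call $\cH$ the heart \emph{glued from} $(T_b)_{b\in\Sigma}$.

The functors $\Phi_T(-)|_U$ are exact and jointly faithful on $\cH$, so $\cH$ is Noetherian. The functor $\Phi_\cK$ is t-exact, and $\cH$ is preserved by tensoring with vector bundles pulled back from $B$. Put
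\[
r(E)=\rk\Phi_\cK(E),\qquad d_0(E)=\chi(\cK,E)=\chi(B,\Phi_\cK(E)).
\]
Both are functionals, since $r(E)=d_0(E\otimes\pi^*\cO_B(b))-d_0(E)$.

An object $E\in\cH$ is called \emph{torsion} if $r(E)=0$. It is then supported on finitely many fibres, has finite length, and satisfies $d_0(E)\geq0$. We call $E$ \emph{torsion-free} if it has no non-zero torsion subobject. In that case $E\to E\otimes\pi^*\cO_B(b)$ is injective for every $b$, so $\Phi_T(E)|_U$ is locally free in each chart.

Put $\mu=d_0/r$. A non-zero torsion-free object $E$ is \emph{$\mu$-semistable} if $\mu(E')\leq\mu(E)$ for all $0\neq E'\subset E$. Every torsion-free object has a filtration with $\mu$-semistable factors of decreasing slopes. Indeed, the slopes of its subobjects are slopes of subsheaves of $\Phi_\cK(E)$, so they attain a maximum. A maximal subobject of that slope has torsion-free quotient, and we conclude by induction on $r$.

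\subsection{Gluing stability conditions}
The support property will come from the following estimate.

\begin{prop}\label{prop:bound}
Let $\cH$ be a glued heart and $\lambda\in\Lambda^*$. There is a constant $C_\lambda>0$ such that
\begin{enumerate}
\item $|\lambda(E)|\leq C_\lambda$ for every simple torsion object $E$;
\item $|\lambda(E)|\leq C_\lambda\,(1+|\mu(E)|)\,r(E)$ for every $\mu$-semistable object $E$.
\end{enumerate}
\end{prop}
\begin{proof}
We write $C$ for positive constants independent of $E$. Let $P$ be perfect and let $(U,T)$ be a chart. By Lemma \ref{lem:tstructure}(1), there is a constant $C$ such that
\begin{equation}\label{eq:thick}
\dim H^*(\Psi(P))\leq C\dim H^*(\Psi(T))
\end{equation}
for every exact functor $\Psi$, of either variance, from perfect complexes on $Y_U$ to complexes of vector spaces.

(1) Let $E$ be supported over $b\in U$. A non-zero map $\bC(b)\to\Phi_T(E)$ gives a non-zero map $T\otimes\pi^*\bC(b)\to E$. Its source lies in non-positive degrees for $\cH$, so $E$ is a quotient of its zeroth cohomology object. Thus $\Phi_T(E)$ is a quotient of $R^0(T,T)\otimes\bC(b)$, whose dimension is bounded independently of $b$. Now apply \eqref{eq:thick} to $\Psi=R\!\Hom(-,E)$.

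(2) We argue in three steps. Write $\mu=\mu(E)$ and $r=r(E)$.

\emph{Step 1. Every non-zero subsheaf of $\Phi_\cK(E)$ has slope at most $\mu+C$.}
Fix a surjection $L^{\oplus l}\to R^0(\cK,\cK)$, where $L$ is a line bundle on $B$. Let $\cW$ be the maximal destabilizing subsheaf of $\Phi_\cK(E)$. The object $\cK\otimes\pi^*\cW$ lies in non-positive degrees for $\cH$ and maps to $E$. Let $E'\subset E$ be the image of its zeroth cohomology object. Then $\Phi_\cK(E')$ is a non-zero locally free quotient of $R^0(\cK,\cK)\otimes\cW$. It is therefore a quotient of the semistable bundle $(L\otimes\cW)^{\oplus l}$. Since $\mu(E')\leq\mu$, the slope of $\cW$ is at most $\mu-\deg L$.

\emph{Step 2. The claim holds for $\lambda=\chi(P,-)$ if $P$ is perfect and $P_\eta\in\add\cK_\eta$.}
We clear denominators in a generic splitting. This gives effective divisors $\Delta,\Delta'$ on $B$ and morphisms
\[
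P(-\pi^*\Delta)\longrightarrow\cK'=\cK^{\oplus m}(-\pi^*\Delta')\overset{\beta}{\longrightarrow}P
\]
whose composition is the canonical map. Thus the canonical map $\Phi_P(E)\to\Phi_P(E)(\Delta)$ factors through the vector bundle $\Phi_{\cK'}(E)=\Phi_\cK(E)^{\oplus m}(\Delta')$. It follows that the ideal of $\Delta$ kills the sheaves $R^j(P,E)$ for $j\neq0$. It also kills the kernel of $R^0(P,E)\to\Phi_{\cK'}(E)$.

We bound the lengths of these torsion sheaves. For a chart $(U,T)$ and a closed point $b\in U$, we have
\[
\sum_j\dim R^j(P,E)\otimes\bC(b)\leq\dim H^*(\Phi_P(E)\otimes\bC(b))\leq C\rk\Phi_T(E)\leq C'r,
\]
where the tensor products on the left are underived. The first inequality holds because complexes on $B$ split. The second is \eqref{eq:thick}, since $\Phi_T(E)|_U$ is locally free. The third holds because $T_\eta$ lies in the thick subcategory generated by $\cK_\eta$. So the torsion sheaves above have total length at most $C'r\deg\Delta$.

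The image of $R^0(P,E)$ in $\Phi_{\cK'}(E)$ has rank at most $mr$. By Step 1, its Euler characteristic is at most $C(1+|\mu|)r$. We conclude that
\[
\chi(P,E)\leq C(1+|\mu|)r.
\]
Let $P'$ be the shift by $[-1]$ of the cone of $\beta$. Since $\beta_\eta$ is a split surjection, $P'_\eta\in\add\cK_\eta$. So the same upper bound holds for $\chi(P',E)$. The identity
\[
\chi(P,E)+\chi(P',E)=m(\mu+\deg\Delta')r
\]
now gives the lower bound for $\chi(P,E)$.

\emph{Step 3. The functionals of Step 2 span $\Lambda^*$.}
They include $\rk=\chi(\cO_y,-)$. They also include $-\deg_{\cO(D)}=\chi(\cO_D,-)$ for each effective vertical Cartier divisor $D$. A line bundle of degree zero on $Y_\eta$ is given by a difference of two such divisors. By \eqref{eq:RR}, the span contains $\chi(u,-)$ for every perfect class $u$ whose restriction to $Y_\eta$ has rank and degree zero. Finally, Step 2 applies to $\cK$ and $\cN$ by \eqref{eq:generic}. Their vectors of rank and degree, $(n-1,-n)$ and $(n,-n)$, are independent.
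\end{proof}

\begin{defi}\label{def:admissible}
A functional $\lambda$ is \emph{admissible} for a glued heart $\cH$ if $\lambda(E)>0$ for every non-zero $E\in\cH$ with $\Phi_\cK(E)=0$.
\end{defi}

Such an object $E$ is a direct sum of objects supported over single points of $\Sigma$. So admissibility can be checked over one point at a time.

\begin{thm}\label{thm:stab}
Let $\lambda$ be admissible for $\cH$. Let $\varepsilon$ be a rational number with $0<\varepsilon\leq1/(2C_\lambda)$, and put $d=d_0+\varepsilon\lambda$. Then
\[
\sigma(\cH,\lambda,\varepsilon)=(-d+ir,\ \cH)
\]
belongs to $\Stab(Y)$. If $E\in\cH$ is semistable and $r(E)>0$, then
\begin{equation}\label{eq:uniform}
|\xi(E)|\leq2C_\xi\,(r(E)+|d(E)|)\qquad\text{for all }\xi\in\Lambda^*.
\end{equation}
\end{thm}
\begin{proof}
Let $E$ be a simple torsion object. If $d_0(E)\geq1$, then $d(E)\geq1/2$ by Proposition \ref{prop:bound}(1). Otherwise $\Phi_\cK(E)=0$, and $d(E)>0$ by admissibility. So $-d+ir$ is a stability function. The heart is Noetherian and the imaginary part is integer valued, so HN filtrations exist \cite[Proposition B.2]{BM11}.

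The functional $d$ has discrete image, and simple torsion objects have bounded classes. Hence $\|E\|\leq C\,d(E)$ for all torsion objects $E$. For the support property it remains to prove \eqref{eq:uniform}.

Put $\nu=d/r$. A semistable object $E$ with $r(E)>0$ is torsion-free. Let $E_1,\dots,E_l$ be its $\mu$-semistable factors, with slopes $\mu_1>\dots>\mu_l$. Proposition \ref{prop:bound}(2) and semistability give
\[
|\nu(E_j)-\mu_j|\leq\tfrac12(1+|\mu_j|),\qquad\nu(E_1)\leq\nu(E)\leq\nu(E_l).
\]
If $\mu_1\geq0$, we get $1+\mu_1\leq2(1+\nu(E))$. If $\mu_l\leq0$, we get $1-\mu_l\leq2(1-\nu(E))$. Therefore $1+|\mu_j|\leq2(1+|\nu(E)|)$ for every $j$. Summing Proposition \ref{prop:bound}(2) for $\xi$ over the factors gives \eqref{eq:uniform}.
\end{proof}

\subsection{Crossing a wall}
Two glued hearts $\cH$ and $\cH'$ are \emph{adjacent} if their gluing data agree except at one point $b\in\Sigma$, where
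\[
T_b=\cK\oplus P_0\oplus P,\qquad T'_b=\cK\oplus P_0\oplus\Omega P.
\]

\begin{thm}\label{thm:wall}
Let $\cH$ and $\cH'$ be adjacent, with admissible functionals $\lambda$ and $\lambda'$. For all sufficiently small rational $\varepsilon>0$, the stability conditions $\sigma=\sigma(\cH,\lambda,\varepsilon)$ and $\sigma'=\sigma(\cH',\lambda',\varepsilon)$ lie in the same component of $\Stab(Y)$.
\end{thm}
\begin{proof}
Put $d=d_0+\varepsilon\lambda$ and $d'=d_0+\varepsilon\lambda'$. The constants in \eqref{eq:uniform} do not depend on $\varepsilon$. We apply that inequality to $\xi=\lambda'-\lambda$ in both hearts. For small $\varepsilon$ we obtain the following.
\begin{enumerate}
\item[(a)] If $E\in\cH$ is $\sigma$-semistable and $d(E)\geq r(E)>0$, then $|d'(E)-d(E)|\leq\frac12d(E)$.
\item[(b)] If $E\in\cH'$ is $\sigma'$-semistable and $-d'(E)\geq r(E)>0$, then $d(E)<0$.
\end{enumerate}
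Let $\delta\in(0,1/2)$ be a small irrational number, and put $I=\delta d-r$. We join each of $\sigma$ and $\sigma'$ to a stability condition with central charge $d'+iI$. We then show that the two end points coincide.

\emph{Step 1. Deforming $\sigma'$.}
Let $\cP'$ be the slicing of $\sigma'$. For small $\delta$, the component of $\sigma'$ contains a stability condition $(-d'-iI,\cQ)$ with $\cQ$ at distance less than $1/8$ from $\cP'$. By (b), $-I=r-\delta d$ is positive on the $\sigma'$-semistable objects of phase in $(0,1/8)$. So $\cQ(\leq0)\subset\cP'(\leq0)$ by Lemma \ref{lem:monotone}. The heart $\cG'=\cQ(1,2]$ is therefore contained in $\cP'(0,2]$. The stability condition $(d'+iI,\cG')$ lies in the component of $\sigma'$.

\emph{Step 2. Deforming $\sigma$.}
No $\sigma$-semistable object has $I=0$, because $\delta$ is irrational. Let $\cG$ be the tilt of $\cH$ generated by the $\sigma$-semistable objects $E\in\cH$ with $I(E)>0$, and by the shifts $E[1]$ of those with $I(E)<0$. Then $I>0$ on non-zero objects of $\cG$. For each $s>0$, the pair $(sd+iI,\cG)$ lies in the $\GLt$-orbit of $\sigma$.

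We claim that for small $s$, every $\sigma$-semistable $E\in\cH$ satisfies
\[
s\,|d'(E)-d(E)|\leq\tfrac12\,|sd(E)+iI(E)|.
\]
If $d(E)\geq r(E)>0$, this follows from (a). Otherwise $r(E)=0$ or $d(E)<r(E)$. In both cases $|I(E)|\geq\frac{\delta}{2}(r(E)+|d(E)|)$. The support property then gives $|d'(E)-d(E)|\leq C|I(E)|$, and it is enough to take $s\leq1/(2C)$.

By Lemma \ref{lem:real}, $(sd'+iI,\cG)$ lies in the component of $\sigma$. After rescaling the real part, so does $(d'+iI,\cG)$.

\emph{Step 3. The hearts $\cG$ and $\cG'$ coincide.}
For $E\in\cH$, the triangle \eqref{eq:Omega} gives a triangle
\[
\Phi_P(E)\to\Phi_\cK(E)\otimes\cV^\vee\to\Phi_{\Omega P}(E)\overset{+}{\to},
\]
whose first two terms are sheaves on $U_b$. So $\Phi_{\Omega P}(E)|_{U_b}$ lies in degrees $-1$ and $0$. This means that $\cH\subset\cP'(0,2]$.

The cohomology in degree $-1$ is a subsheaf of $\Phi_P(E)|_{U_b}$. It is supported at $b$, since the two t-structures agree away from $b$. It therefore vanishes when $E$ is torsion-free, and in that case $E\in\cH'$. The semistable objects of $\cH$ with $I<0$ are torsion-free. Hence $\cG\subset\cP'(0,2]$.

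Thus $\cG$ and $\cG'$ are the tilts of $\cH'$ at torsion pairs $(\cT,\cF)$ and $(\cT',\cF')$. On non-zero objects we have $I>0$ on $\cT$, $I<0$ on $\cF$, $I\geq0$ on $\cT'$, and $I\leq0$ on $\cF'$. Hence $\cT\cap\cF'=\cT'\cap\cF=0$. Torsion classes are closed under quotients, so $\cT\subset\cT'$ and $\cT'\subset\cT$. This proves $\cG=\cG'$.
\end{proof}

\section{Topology of the stability manifold}

\subsection{Even shifts}
For a function $a\colon\Sigma\to\{0,2\}$, let $\cH_a$ be the heart glued from the objects $T_b=\cK\oplus\Omega^{a(b)}\cN$. Let $0\neq E\in\cH_a$ be supported over $b$, with $\Phi_\cK(E)=0$. By Lemma \ref{lem:Omega}(4), $\Phi_\cN(E)[a(b)]$ is a non-zero sheaf of finite length. Since $a(b)$ is even, the functional $\chi(\cN,-)$ is admissible for $\cH_a$. We take one small $\varepsilon$ for all $a$, and put
\[
\sigma_a=\sigma(\cH_a,\chi(\cN,-),\varepsilon).
\]

\begin{lem}\label{lem:symmetry}
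Let $g$ be an automorphism of $Y$ which preserves $S$ and induces an automorphism of $B$ preserving $\Sigma$. Assume that the hypothesis of Lemma \ref{lem:M} holds at each point of $a^{-1}(2)$. Then $g$ fixes $\sigma_a$ if and only if it preserves the set $a^{-1}(2)$.
\end{lem}
\begin{proof}
The construction of $\cK$ and $\cN$ is canonical, so $g$ preserves them. It sends a choice of $\Omega^2\cN$ to another choice. Hence $g\sigma_a=\sigma_{a\circ g^{-1}}$, and the condition is sufficient.

Conversely, let $a(b)=2$. By Lemmas \ref{lem:M} and \ref{lem:Omega}(4), we have $M_b[-a'(b)]\in\cH_{a'}$ for every function $a'$. A heart contains at most one shift of a non-zero object. So $g\sigma_a=\sigma_a$ forces $a(g^{-1}b)=2$.
\end{proof}

In the examples below, $\Sigma$ is enlarged so as to be invariant under the finite groups that occur.

\subsection{Disconnected stability manifolds}
Let $\mu_n$ act faithfully on a smooth projective curve $\widetilde B$, and on $\bP^1$ by $x\mapsto\zeta x$. Put
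\[
Y=(\bP^1\times\widetilde B)/\mu_n,\qquad B=\widetilde B/\mu_n,\qquad S=(\{x^n=1\}\times\widetilde B)/\mu_n.
\]
The surface $Y$ has cyclic quotient singularities, and $R\pi_*\cO_Y=\cO_B$. The action is free along $\{x^n=1\}\times\widetilde B$. So $S\cong\widetilde B$ is a Cartier divisor of degree $n$ over $B$. It is $\pi$-ample because all fibres are irreducible. Thus Assumption \ref{assum} holds for $n\geq3$.

The space $N^1(Y)_\bQ$ is spanned by $S$ and a fibre. By \eqref{eq:rep}, an automorphism of finite order which preserves $S$ and the fibration acts trivially on $\Lambda$.

Let $\tilde b\in\widetilde B$ be fixed by $\mu_n$, with image $b$. Let $s$ be a local parameter at $\tilde b$ on which $\mu_n$ acts by a faithful character. The curve
\[
D=(\bP^1\times\{s^{n-1}=0\})/\mu_n\subset\pi^{-1}(b)
\]
is Cohen--Macaulay, and $R\Gamma(\cO_D)=(\bC[s]/s^{n-1})^{\mu_n}=\bC$. Its intersection with $S$ has length $n-1$. So Lemma \ref{lem:M} applies at $b$.

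\begin{thm}\label{thm:disconnected}
\begin{enumerate}
\item Let $n\geq3$, and let $\mu_n$ act on $\widetilde B=\bP^1$ by $s\mapsto\zeta s$. Then $\Stab(Y)$ is disconnected.
\item Let $m$ be a positive multiple of $3$. Let $\widetilde B$ be the smooth projective model of $s^3=t^m-1$, with $\mu_3$ acting on $s$. Then the number of components of $\Stab(Y)$ is at least the number of positive divisors of $m$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The involution $(x,s)\mapsto(1/x,1/s)$ normalizes $\mu_n$, so it induces an involution $h$ of $Y$. This involution preserves $S$ and exchanges the fibres over $0$ and $\infty$. By Lemma \ref{lem:clopen} with $G$ trivial, its fixed locus is open and closed in $\Stab(Y)$. By Lemma \ref{lem:symmetry}, this locus contains $\sigma_a$ for $a=0$, but not for $a^{-1}(2)=\{0\}$.

(2) Let $H=\mu_m$ act on $Y$ by scaling $t$. It preserves $S$ and the fibration. By Lemma \ref{lem:clopen}, the stabilizer in $H$ is constant on each component of $\Stab(Y)$. The cover $\widetilde B\to B=\bP^1$ is totally ramified over the points $t\in\mu_m$, which $H$ permutes simply transitively. Given a subgroup $H'\subset H$, choose $a$ with $a^{-1}(2)=H'\subset B$. By Lemma \ref{lem:symmetry}, the stabilizer of $\sigma_a$ is $H'$. So distinct subgroups give distinct components.
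\end{proof}

\subsection{A non-contractible component}
Let $X$ be the blowup of $\bP^1_x\times\bP^1_t$ at $\mu_3\times\{0,\infty\}$. Let $C_0$ and $C_\infty$ be the strict transforms of $\{t=0\}$ and $\{t=\infty\}$. They are disjoint smooth rational $(-3)$-curves. By \cite{Art62}, they can be contracted to two points of type $\frac13(1,1)$ on a projective surface $Y$. The coordinate $t$ defines a morphism $\pi\colon Y\to B=\bP^1$ with $R\pi_*\cO_Y=\cO_B$.

The fibre over $0$ is the union of the images $e_1,e_2,e_3$ of three exceptional curves. Each $3e_i$ is Cartier, and
\[
3e_i\cdot e_j=1-3\delta_{ij}.
\]
The three lines $\{x^3=1\}$ give disjoint sections $S_1,S_2,S_3$ of $\pi$ in the smooth locus of $Y$, with $S_i\cdot e_j=\delta_{ij}$. Their union $S$ meets every component of every fibre. So Assumption \ref{assum} holds with $n=3$. Lemma \ref{lem:M} applies at $0$ with $D=e_1\cup e_2$.

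Here $\omega=\cO_S$ and $V=\cO_B^{\oplus3}$. Putting $\cN_i=\cO_Y(-S_i)$, we have
\[
\cN=\cN_1\oplus\cN_2\oplus\cN_3,\qquad\cK=\Ker(\cN\to\cO_Y),
\]
where the map is the sum of the inclusions. The three summands of $\cN$ can be mutated separately, in the following range.

\begin{prop}\label{prop:mixed}
For suitable choices of $\Omega\cN_i$ and $\Omega^2\cN_i=\Omega(\Omega\cN_i)$, the object
\[
T(c)=\cK\oplus\Omega^{c_1}\cN_1\oplus\Omega^{c_2}\cN_2\oplus\Omega^{c_3}\cN_3
\]
is silting over $B$ for every $c\in\{0,1,2\}^3$.
\end{prop}
\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$, and put $\cN'_j=\cO_Y(-S_i-S_k)$. The sections are disjoint, so the projection to $\cN_j$ gives an exact sequence
\begin{equation}\label{eq:Nprime}
0\to\cN'_j\to\cK\to\cN_j\to0.
\end{equation}
Since $S_k$ is a section,
\begin{equation}\label{eq:acyclic}
\Phi_{\cN_i}(\cN'_j)=R\pi_*\cO_Y(-S_k)=0.
\end{equation}
Also $R^1(\cN'_i,\cN'_j)=R^1(\cN_j,\cN_i)=0$ by Proposition \ref{prop:silting}. The sequence \eqref{eq:Nprime} for the index $i$ now shows that $R^1(\cK,\cN'_j)=0$. So we may take $\Omega\cN_j=\cN'_j$. We choose $\Omega^2\cN_j=\Omega\cN'_j$ arbitrarily.

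By Lemma \ref{lem:Omega}(1) and (4), it remains to show that $R^m(\Omega^u\cN_i,\Omega^v\cN_j)=0$ for $m\geq1$, where $u=c_i$ and $v=c_j$, and now $i=j$ is allowed. If $u\geq v$, this sheaf is $R^{m+u-v}(\cN_i,\cN_j)=0$, by Lemma \ref{lem:Omega}(3) and (1). If $u<v$, then $i\neq j$ and the sheaf is $R^m(\cN_i,\Omega^{v-u}\cN_j)$. For $v-u=1$ it vanishes by \eqref{eq:acyclic}. For $v-u=2$ it is a quotient of $R^{m-1}(\cN_i,\cN'_j)$ by Lemma \ref{lem:Omega}(2), so it vanishes again.
\end{proof}

Let $\cH(c)$ be the heart glued from $T(c)$ at $0$ and from $\cK\oplus\cN$ at the other points of $\Sigma$. Then $\cH(0,0,0)=\cH_0$ and $\cH(2,2,2)=\cH_a$, where from now on $a^{-1}(2)=\{0\}$.

\begin{prop}\label{prop:path}
For small $\varepsilon$, the stability conditions $\sigma_0$ and $\sigma_a$ lie in the same component of $\Stab(Y)$.
\end{prop}
\begin{proof}
Let $c$ run through the sequence
\[
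(0,0,0),\ (1,0,0),\ (2,0,0),\ (2,1,0),\ (2,2,0),\ (2,2,1),\ (2,2,2).
\]
Consecutive hearts $\cH(c)$ are adjacent. By Theorem \ref{thm:wall}, it is enough to give an admissible functional for each of them, equal to $\chi(\cN,-)$ at both ends.

Let $0\neq E\in\cH(c)$ be supported over $0$, with $\Phi_\cK(E)=0$. Put $x_j=\chi(\cN_j,E)$. By Lemma \ref{lem:Omega}(4), the numbers $(-1)^{c_j}x_j$ are non-negative and not all zero. If all $c_j$ are even, it follows that $\chi(\cN,-)$ is admissible.

Otherwise exactly one entry $c_i$ is odd, and we take
\[
\lambda=\chi(\cN,-)+\deg_{\cO(3e_i)}.
\]
On objects supported over other points of $\Sigma$, this agrees with $\chi(\cN,-)$. For $E$ as above, let $\sum m_je_j$ be its one-dimensional cycle. Then $x_j=\chi(E)+m_j$. With $\{i,j,k\}=\{1,2,3\}$ we get
\[
\lambda(E)=(x_i+x_j+x_k)+(m_j+m_k-2m_i)=2x_j+2x_k-x_i>0.
\]
So $\lambda$ is admissible.
\end{proof}

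\begin{thm}\label{thm:noncontractible}
The component $\Stab^\circ(Y)$ containing $\sigma_0$ has non-zero reduced $\bZ/3$-homology.
\end{thm}
\begin{proof}
Let $G=\mu_3$ act on $Y$ by scaling $x$, and let $h$ be the involution $t\mapsto1/t$. They commute, and they preserve $S$ and the fibration. The group $G$ acts trivially on $B$. By Lemma \ref{lem:symmetry}, it fixes $\sigma_0$ and $\sigma_a$. In particular it acts on $\Stab^\circ(Y)$. By Proposition \ref{prop:path}, both points lie in $\Stab^\circ(Y)^G$.

The space $N^1(X)_\bQ^G$ has dimension four. It is spanned by the two rulings and the two orbit sums of exceptional curves. The orthogonal complement of $C_0$ and $C_\infty$ in it is $N^1(Y)^G_\bQ$. This complement has dimension two, so it is spanned by $S$ and a fibre. By \eqref{eq:rep}, $h$ acts trivially on $\Hom(\Lambda,\bC)^G$.

By Lemma \ref{lem:clopen}, the fixed locus of $h$ is open and closed in $\Stab^\circ(Y)^G$. It contains $\sigma_0$ but not $\sigma_a$, by Lemma \ref{lem:symmetry}. Hence $\Stab^\circ(Y)^G$ is disconnected, and Theorem \ref{thm:smith} gives the result.
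\end{proof}

\begin{rmk}\label{rmk:smooth}
Sections 3 and 4 apply equally to smooth surfaces, such as $X$. The singularities are needed only when we apply Lemma \ref{lem:clopen}. On $X$, the involution $h$ exchanges the independent $G$-invariant classes $C_0$ and $C_\infty$, so that lemma is not available. The argument therefore does not decide whether $\Stab(X)$ is contractible.
\end{rmk}

\end{document}
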